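\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{A short proof of the finiteness of $A_n$-types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsutaya proved that the gauge groups of the principal bundles with a given finite base complex and a given compact connected Lie structure group $G$ represent finitely many $A_n$-equivalence types for each $n<\infty$.
We give a short proof, which needs neither fibrewise localization nor a classification of fibrewise $A_n$-spaces.
It consists of counting orbits along the Postnikov tower of $BG$ and lifting maps cell by cell.
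\end{abstract}
\maketitle

\section{Introduction}
For a principal $G$-bundle $P$ over a space $B$, the \emph{gauge group} $\mathcal{G}(P)$ is the topological group of $G$-equivariant self-maps of $P$ over $B$.
Non-isomorphic bundles often have equivalent gauge groups, and one may ask how many types occur once $B$ and $G$ are chosen.

Kono \cite{Kon91} found that the infinitely many $SU(2)$-bundles over $S^4$ give just six homotopy types.
Crabb and Sutherland \cite{CS00} proved that the number of homotopy types, and even of $H$-types, is finite whenever $B$ is a finite complex and $G$ is a compact connected Lie group.
In terms of Stasheff's $A_n$-maps \cite{Sta63}, these are the cases $n=1$ and $n=2$ of the following theorem of Tsutaya \cite[Theorem 1.1]{Tsu12}.

\begin{thm}\label{mainthm}
Fix a finite complex $B$, a compact connected Lie group $G$ and a positive integer $n$.
Then the gauge groups of all the principal $G$-bundles over $B$ fall into finitely many $A_n$-equivalence types.
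\end{thm}

The statement fails for $n=\infty$; see \cite[\S 9]{Tsu12} and \cite{KT16}.

The group $\mathcal{G}(P)$ is the group of sections of the \emph{automorphism bundle} $\aut P=P\times_GG$, where $G$ acts on itself by conjugation.
As in \cite{CS00} and \cite{Tsu12}, we therefore compare automorphism bundles.
Tsutaya does this by constructing a classifying space for fibrewise $A_n$-spaces from the theory of Boardman and Vogt.
He then shows that fibrewise rationalization is finite-to-one on such spaces, and that it makes $\aut P$ trivial.

Our proof starts from the same fact about $G$, namely that $H^*(BG;\Q)$ is a polynomial ring, but it uses none of these three steps.
Let $X$ be a Postnikov section of $BG$, and let the group of homeomorphisms of $B\times X$ over $B$ act on the set of maps $B\to X$.
Since the $k$-invariants of $X$ have finite order, an explicit formula shows that there are finitely many orbits.
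Maps in one orbit have \emph{isomorphic} fibrewise loop spaces.
If $X$ is high enough in the tower, nothing obstructs lifting this isomorphism to a fibrewise $A_n$-equivalence of automorphism bundles.

Some of the ingredients have appeared elsewhere.
Lupton and Smith \cite{LS08} bound the number of homotopy types of components of a mapping space by the number of orbits of an action.
Lifting self-maps that preserve a $k$-invariant is classical \cite{Kah63}, and \v{S}imkov\'a \cite{Sim22} uses the finite orbit and the stabilizer of a torsion $k$-invariant to decide homotopy equivalence algorithmically.
The translation in Lemma \ref{step} is an integral counterpart of the one that trivializes the rationalized bundle in \cite[\S 7]{Tsu12}.
The space $M$ of \S 4 is a variant of the one with which Gruher \cite[Appendix A]{Gru07} compares $\aut EG$ with the free loop space of $BG$.

In \S 2, we recall fibrewise $A_n$-maps and prove a lifting lemma for them.
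In \S 3, we count the orbits.
In \S 4, we relate automorphism bundles to loops in a Postnikov section.
In \S 5, we deduce Theorem \ref{mainthm}, with an upper bound for the number of types.

\section{Fibrewise semigroups and fibrewise $A_n$-maps}
All spaces are compactly generated, and $I=[0,1]$.
From now on $B$, $G$ and $n$ are as in Theorem \ref{mainthm}, and we put
\begin{align*}
N=\dim B+n(\dim G+1).
\end{align*}

A \emph{fibrewise semigroup} over a space $Z$ is a space $A$ over $Z$ with an associative multiplication $A\times_ZA\to A$ over $Z$.
A \emph{homomorphism} is a map over $Z$ preserving the multiplication.
We write $A^{\times_Zi}$ for the $i$-fold fibre product.

\begin{dfn}\label{form}
Let $A$ and $A'$ be fibrewise semigroups over $Z$.
A \emph{fibrewise $A_n$-form} from $A$ to $A'$ is a family $\{h_i:I^{i-1}\times A^{\times_Zi}\to A'\}_{i=1}^n$ of maps over $Z$ such that $h_i(t_1,\dots,t_{i-1};x_1,\dots,x_i)$ equals
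\begin{align*}
&h_{i-1}(t_1,\dots,\widehat{t_j},\dots,t_{i-1};x_1,\dots,x_jx_{j+1},\dots,x_i)&&\text{if }t_j=0,\\
&h_j(t_1,\dots,t_{j-1};x_1,\dots,x_j)\,h_{i-j}(t_{j+1},\dots,t_{i-1};x_{j+1},\dots,x_i)&&\text{if }t_j=1.
\end{align*}
Then $h_1$ is called a \emph{fibrewise $A_n$-map}.
It is a \emph{fibrewise $A_n$-equivalence} if it is also a fibrewise homotopy equivalence.
\end{dfn}

Over a point this is Stasheff's definition for topological monoids \cite{Sta63}, which is the notion meant in Theorem \ref{mainthm}; see \cite[\S 4]{Tsu12} and \cite[\S 2.1]{KT16}.
The identity map has the form $h_i(t;x_1,\dots,x_i)=x_1\cdots x_i$.
If $\{h_i\}$ is a form and $\rho$ is a homomorphism, then $\{\rho h_i\}$ is again a form.

We say that a map $\rho:A\to A'$ has the \emph{$N$-lifting property} if, for every map $D^j\to A'$ with $0\le j\le N$, every lift to $A$ over $S^{j-1}$ extends to a lift over $D^j$.
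This property is preserved by pull-back.
It implies that $\rho$ is bijective on $\pi_j$ for all $j<N$ and all basepoints.

\begin{lem}\label{lift}
Let $P$ be a principal $G$-bundle over $B$, and let $\rho:A\to A'$ be a homomorphism of fibrewise semigroups over $B$ with the $N$-lifting property.
For every fibrewise $A_n$-form $\{h'_i\}$ from $\aut P$ to $A'$, there is a fibrewise $A_n$-form $\{h_i\}$ from $\aut P$ to $A$ with $\rho h_i=h'_i$.
\end{lem}
\begin{proof}
Suppose that $h_1,\dots,h_{i-1}$ have been found, where $1\le i\le n$, and put $W=(\aut P)^{\times_Bi}$.
The formulas of Definition \ref{form} prescribe $h_i$ on $\partial I^{i-1}\times W$.
They agree where two faces meet, by associativity and the same formulas for the earlier maps.
The resulting map lifts $h'_i$ because $\rho$ is a homomorphism.

The bundle $W\to B$ has the closed manifold $G^i$ as fibre, and it becomes trivial when pulled back to the characteristic disc of any cell of $B$.
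Hence $I^{i-1}\times W$ is obtained from $\partial I^{i-1}\times W$ by successively attaching finitely many cells of dimension at most $i-1+\dim B+i\dim G\le N$.
We extend the lift over these cells one at a time.
The extension is a map over $B$, since $\rho$ and $h'_i$ are.
\end{proof}

\section{Fibrewise homeomorphisms and Postnikov sections}
For a space $X$, let $\mathcal{H}(X)$ be the group of homeomorphisms of $B\times X$ of the form $\varphi(b,x)=(b,\varphi_b(x))$.
It acts on the set $\Map(B,X)$ by
\begin{align*}
(\varphi\cdot f)(b)=\varphi_b(f(b)).
\end{align*}
Let $o(X)$ be the number of orbits.
Note that the action is on maps themselves, not on their homotopy classes.

The next lemma is the main step.
Brackets denote free homotopy classes, and paths in an abelian group are added pointwise.

\begin{lem}\label{step}
Let $K$ be a topological abelian group and $\kappa:Y\to K$ a map whose class in $[Y,K]$ has finite order.
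Let
\begin{align*}
X=\{\,(y,\gamma)\in Y\times K^I\mid\gamma(0)=0,\ \gamma(1)=\kappa(y)\,\}
\end{align*}
be its homotopy fibre, and let $T$ be the torsion subgroup of $[B\times Y,K]$.
If $T$ and $o(Y)$ are finite, then $o(X)\le|T|\cdot o(Y)$.
\end{lem}
\begin{proof}
By precomposition, $\mathcal{H}(Y)$ acts on the group $[B\times Y,K]$ through automorphisms, so it permutes $T$.
The class of $(b,y)\mapsto\kappa(y)$ lies in $T$, and hence its stabilizer $S$ has index at most $|T|$.
Thus $S$ has at most $|T|\cdot o(Y)$ orbits in $\Map(B,Y)$.
It now suffices to show that two maps $f=(u,\alpha)$ and $g=(v,\beta)$ from $B$ to $X$ lie in the same $\mathcal{H}(X)$-orbit whenever $v=\varphi\cdot u$ for some $\varphi\in S$.

Since $\varphi\in S$, there is a map $\eta:B\times Y\to K^I$ such that $\eta(b,y)$ is a path from $0$ to $\kappa(\varphi_b(y))-\kappa(y)$.
In particular $\eta(b,u(b))$ ends at $\kappa(v(b))-\kappa(u(b))$, as does $\beta(b)-\alpha(b)$.
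So
\begin{align*}
\delta(b)=\beta(b)-\alpha(b)-\eta(b,u(b))
\end{align*}
is a loop at $0$, and the formula
\begin{align*}
\psi_b(y,\gamma)=\bigl(\varphi_b(y),\ \gamma+\eta(b,y)+\delta(b)\bigr)
\end{align*}
defines a self-map $\psi$ of $B\times X$ over $B$.
Its inverse is given by $(y',\gamma')\mapsto(y,\gamma'-\eta(b,y)-\delta(b))$ with $y=\varphi_b^{-1}(y')$.
Hence $\psi\in\mathcal{H}(X)$, and $\psi\cdot f=g$ by the choice of $\delta$.
\end{proof}

As $G$ is connected, $BG$ is simply connected.
Write $\pi_k=\pi_k(BG)$, and take a Postnikov tower of $BG$ \cite[Chapter 22, \S 4]{May99}.
Thus $X_1$ is a point, $X_k$ is the homotopy fibre of a map $\kappa_k:X_{k-1}\to K(\pi_k,k+1)$, and there are maps $BG\to X_k$ which are bijective on $\pi_j$ for $j\le k$, while $\pi_j(X_k)=0$ for $j>k$.
We choose each $K(\pi_k,k+1)$ to be a topological abelian group, for instance the realization of a simplicial one.
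Let $T_k$ be the torsion subgroup of $H^{k+1}(B\times X_{k-1};\pi_k)$.

\begin{prp}\label{orbits}
Each $T_k$ is finite, and $o(X_N)\le|T_2|\cdots|T_N|$.
\end{prp}
\begin{proof}
The spaces $X_k$ have the homotopy types of CW complexes \cite{Mil59}, so maps from $X_{k-1}$ or $B\times X_{k-1}$ to $K(\pi_k,k+1)$ are classified by cohomology.
A simply connected space has finitely generated homotopy groups if and only if it has finitely generated homology groups \cite{Ser53}.
Hence the groups $\pi_k$ and $H_j(X_k)$ are finitely generated, and $T_k$ is finite.

We recall why $[\kappa_k]$ has finite order.
The ring $H^*(BG;\Q)$ is polynomial on finitely many generators of even degrees $d_j$ \cite{Bor53}.
These define a map $BG\to\prod_jK(\Q,d_j)$ which is an isomorphism on rational cohomology, and hence on rational homotopy groups.
The $k$-invariants of the target vanish.
By the naturality of $k$-invariants \cite{Kah63}, the class $[\kappa_k]$ maps to zero in
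\begin{align*}
H^{k+1}(X_{k-1};\pi_k\otimes\Q)\cong H^{k+1}(X_{k-1};\pi_k)\otimes\Q.
\end{align*}

Since $o(X_1)=1$, the inequality follows from Lemma \ref{step} by induction.
\end{proof}

\section{Automorphism bundles and fibrewise loop spaces}
Put $X=X_N$.
By the mapping path space construction, factor $BG\to X$ as the inclusion of a deformation retract $BG\subset Z$ followed by a fibration $q:Z\to X$.
The fibres of $q$ are $N$-connected.
Let $p:E\to Z$ be the pull-back of the universal bundle along the retraction $Z\to BG$.
Then $E$ is weakly contractible, and every principal $G$-bundle over $B$ is isomorphic to $f^*E$ for some $f:B\to Z$.

We identify $\aut E$ with $(E\times_ZE)/G$, where $[e,e']$ stands for the automorphism of a fibre taking $e'$ to $e$.
The multiplication is $[e,e'][e',e'']=[e,e'']$.

In this section, a \emph{path} in a space $Y$ is a map $\omega:[0,r]\to Y$ of some length $r>0$.
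The space of paths is topologized as $(0,\infty)\times Y^I$ by rescaling.
Concatenation adds lengths and is strictly associative.
It makes the space $LX$ of closed paths in $X$ a fibrewise semigroup over $X$, with projection $\omega\mapsto\omega(0)$.
Now define
\begin{align*}
M=\{\,\text{paths in $E$ with both ends in the same fibre of $p$}\,\}/G,
\end{align*}
with projection $[\omega]\mapsto p\omega(0)$ to $Z$.
For $m\in M$ and $e\in E$ over the same point of $Z$, exactly one representative of $m$ starts at $e$.
It depends continuously on $(m,e)$ because $p$ is locally trivial.
We multiply two elements of a fibre of $M$ by concatenating representatives, the second of which starts where the first ends.
Then $M$ is a fibrewise semigroup over $Z$, and we have homomorphisms
\begin{gather*}
\aut E\xleftarrow{\ \varepsilon\ }M\xrightarrow{\ \lambda\ }q^*LX,\\
\varepsilon[\omega]=[\omega(0),\omega(r)],\qquad\lambda[\omega]=(p\omega(0),qp\omega).
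\end{gather*}

\begin{lem}\label{compare}
Both $\varepsilon$ and $\lambda$ have the $N$-lifting property.
\end{lem}
\begin{proof}
Consider a map from $D^j$, $j\le N$, to $\aut E$ or to $q^*LX$, together with a lift to $M$ over $S^{j-1}$.
Let $z:D^j\to Z$ be its projection, and choose a lift $e:D^j\to E$ of $z$.
Represent the given lift by paths $\omega_s$ starting at $e(s)$, for $s\in S^{j-1}$.
After rescaling, they form a map $\omega:S^{j-1}\times I\to E$.

In the case of $\varepsilon$, write the given map as $[e,e']$ with $e':D^j\to E$.
Then $e$, $e'$ and $\omega$ define a map $\partial(D^j\times I)\to E$, which extends over $D^j\times I$ because $E$ is weakly contractible.
Extending the lengths of the $\omega_s$ to a positive function on $D^j$, we get the required lift.

In the case of $\lambda$, the given closed paths in $X$ rescale to a map $\gamma:D^j\times I\to X$.
It is lifted through $q$ over $\partial(D^j\times I)$ by $z$ on the two ends and by $p\omega$ on the side.
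Since the fibres of $q$ are $N$-connected, this lift extends to $\bar\gamma:D^j\times I\to Z$.
By the homotopy lifting property of $p$, we can lift $\bar\gamma$ to $E$, extending $e$ on $D^j\times0$ and $\omega$ on $S^{j-1}\times I$.
The path obtained for $s\in D^j$ has both ends over $z(s)$.
Giving it the length of the corresponding closed path in $X$, we get the required lift.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We first prove the fibrewise version of the theorem (compare \cite[Theorem 8.6]{Tsu12}).

\begin{thm}\label{fibrewise}
The principal $G$-bundles over $B$ can be divided into at most $|T_2|\cdots|T_N|$ classes such that, for any $P$ and $Q$ in the same class, there is a fibrewise $A_n$-equivalence $\aut P\to\aut Q$.
\end{thm}
\begin{proof}
Choose a classifying map $f:B\to Z$ for each bundle, and sort the bundles by the $\mathcal{H}(X)$-orbit of $qf$.
Proposition \ref{orbits} bounds the number of classes.

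Let $P=f^*E$ and $Q=g^*E$, and suppose that $qg=\varphi\cdot(qf)$ with $\varphi\in\mathcal{H}(X)$.
Applying $\varphi_b$ to closed paths at $qf(b)$ gives an isomorphism $\varphi_*$ of fibrewise semigroups, which fits into a chain of homomorphisms over $B$:
\begin{align*}
\aut P\xleftarrow{\ \varepsilon\ }f^*M\xrightarrow{\ \lambda\ }(qf)^*LX\xrightarrow{\ \varphi_*\ }(qg)^*LX\xleftarrow{\ \lambda\ }g^*M\xrightarrow{\ \varepsilon\ }\aut Q.
\end{align*}
Every arrow has the $N$-lifting property, by Lemma \ref{compare}.
Start with the fibrewise $A_n$-form of the identity of $\aut P$ and move it along the chain: compose it with each arrow pointing to the right, and lift it by Lemma \ref{lift} through each arrow pointing to the left.
The result is a fibrewise $A_n$-form $\{h_i\}$ from $\aut P$ to $\aut Q$.

On the fibres over any $b\in B$, each arrow is bijective on $\pi_j$ for $j<N$.
So the same is true of $h_1$, whose restriction to these fibres is a map $G\to G$.
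A map between connected CW complexes of dimension at most $d$ which is bijective on $\pi_j$ for $j\le d$ is a homotopy equivalence \cite[Theorem 1]{Whi49}.
As $N>\dim G$, the map $h_1$ is a homotopy equivalence on every fibre.
By Dold's theorem \cite[Theorem 6.3]{Dol63}, such a map between fibre bundles over a CW complex is a fibrewise homotopy equivalence.
\end{proof}

Let $P$ and $Q$ be in the same class, and let $\{h_i\}$ be as above.
Regard $\mathcal{G}(P)$ and $\mathcal{G}(Q)$ as the groups of sections of $\aut P$ and $\aut Q$, and define $H_i:I^{i-1}\times\mathcal{G}(P)^i\to\mathcal{G}(Q)$ by
\begin{align*}
H_i(t;s_1,\dots,s_i)(b)=h_i(t;s_1(b),\dots,s_i(b)).
\end{align*}
Sections are multiplied pointwise, so $\{H_i\}$ is an $A_n$-form.
Since $h_1$ is a fibrewise homotopy equivalence, $H_1$ is a homotopy equivalence.
Hence $\mathcal{G}(P)$ and $\mathcal{G}(Q)$ are $A_n$-equivalent, and there are at most $|T_2|\cdots|T_N|$ types.
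This proves Theorem \ref{mainthm}.\qed

\begin{rem}
The proof shows that the $A_n$-type of $\mathcal{G}(P)$ depends only on the $\mathcal{H}(X_N)$-orbit of the classifying map in the $N$-th Postnikov section of $BG$.
The finiteness of $n$ is used only to make one section suffice for all the maps $h_1,\dots,h_n$.
\end{rem}

\end{document}
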